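\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{{\mathbb C}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\fK}{{\mathbf k}}
\newcommand{\mcF}{{\mathcal F}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}
\title[Optimality of Weyl differencing]{On the analytic rank and the optimality of Weyl differencing}
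\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lower bounds for the analytic rank of a form which follow from the Cauchy--Schwarz and H\"older inequalities along linear subspaces. We show that in degree $d\geq 5$ no such argument, however long, improves Weyl's exponent $2^{1-d}$ by more than a factor $d-1$.
\end{abstract}

\maketitle

\section{Introduction}

The standard proof that a biased polynomial of degree $d$ is structured has two steps. Weyl differencing first replaces the polynomial by a multilinear form. The analytic rank of this form is then compared with an algebraic notion of rank. The second step is now well understood. Adiprasito, Kazhdan and Ziegler \cite{AKZ} and, independently, Cohen and Moshkovitz \cite{CM} proved a linear comparison for trilinear forms, and Chen and Ye \cite{CY} recently proved it in all degrees. The first step loses a factor $2^{d-1}$. This loss is the reason why the theorem of Birch \cite{B} on integer points of hypersurfaces, on which Schmidt \cite{S} built, needs exponentially many variables. In this paper we ask whether a more ingenious use of the Cauchy--Schwarz inequality can avoid the loss, and we prove that it cannot.

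Throughout, $\fK$ is a field of characteristic zero or greater than $d$, and vector spaces are finite dimensional over $\fK$. We write $\partial_u$ for the derivative in the direction $u$, and $\tilde P$ for the symmetric multilinear form with $\tilde P(u,\dots,u)=P(u)$.

\begin{definition}\label{pattern}
A \emph{pattern} is a form $P$ of degree $d$ on a vector space $U$.
\begin{enumerate}
\item We write $\Ker(P)=\{u\in U\mid \partial_uP=0\}$ and $\rho(P)=\codim_U\Ker(P)$. Thus $\rho(P)$ is the number of essential variables of $P$.
\item Subspaces $E,E'\subset U$ are \emph{$P$-orthogonal} if $\partial_v\partial_{v'}P=0$ for all $v\in E$, $v'\in E'$.
\item For a subspace $E\subset U$ and an even integer $s\geq 2$, we denote by $P^{[E,s]}$ the pattern $\sum_{b=1}^s(-1)^bP(u_b)$ on the space
\[
U^{[E,s]}=\{(u_1,\dots,u_s)\in U^s\mid u_b-u_1\in E\text{ for all }b\}.
\]
\item Let $F$ be a form of degree $d$ on $V=\fK^n$. We denote by $F_P$ the form on $U\otimes V$ whose multilinear form is $\tilde P\otimes\tilde F$. If $P=\sum c_iL_i^d$ with $L_i\in U^\vee$, then
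\[
F_P(x)=\sum c_iF\big((L_i\otimes\mathrm{Id})x\big).
\]
\item If $\fK=\mF_q$ and $\psi:\fK\to\mC^\star$ is a non-trivial additive character, we put
\[
a_F(P)=-\log_q\big|\mE_{x\in U\otimes V}\,\psi(F_P(x))\big|\in[0,\infty].
\]
\end{enumerate}
\end{definition}

For the pattern $t^d$ on $U=\fK$, the number $a_F(t^d)$ is the analytic rank of $F$ as defined in \cite{AKZ}. The other numbers $a_F(P)$ measure the averages which arise when one introduces new variables, changes them linearly and applies the Cauchy--Schwarz inequality. The next definition lists the rules of such manipulations.

\begin{definition}\label{formal}
A \emph{formal rank} is a function $a$ from patterns to $[0,\infty]$ with the following properties.
\begin{enumerate}
\item[(R1)] $a(-P)=a(P)$, and $a(P\circ\pi)=a(P)$ for any linear surjection $\pi$.
\item[(R2)] $a(P_1\oplus P_2)=a(P_1)+a(P_2)$, where $(P_1\oplus P_2)(u_1,u_2)=P_1(u_1)+P_2(u_2)$.
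\item[(R3)] If $E_1,\dots,E_m$ are pairwise $P$-orthogonal and $s_1,\dots,s_m$ are positive even integers with $\sum 1/s_i\leq 1$, then
\[
a(P)\geq\sum_{i=1}^m\frac1{s_i}\,a\big(P^{[E_i,s_i]}\big).
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{true}
For every form $F$ over $\mF_q$ the function $a_F$ is a formal rank.
\end{lemma}

\begin{proof}
Properties (R1) and (R2) are clear. In the situation of (R3) the spaces $E_i\otimes V$ are pairwise $F_P$-orthogonal. Hence for $y_i\in E_i\otimes V$ we have
\[
F_P(x+y_1+\dots+y_m)=\sum_iF_P(x+y_i)-(m-1)F_P(x).
\]
Put $g_i(x)=\mE_{y\in E_i\otimes V}\psi(F_P(x+y))$. By H\"older's inequality
\[
|\mE_x\psi(F_P(x))|\leq\mE_x\prod_i|g_i(x)|\leq\prod_i\big(\mE_x|g_i(x)|^{s_i}\big)^{1/s_i}.
\]
On expanding the power we see that $\mE_x|g_i(x)|^{s_i}$ is the average attached to the pattern $P^{[E_i,s_i]}$.
\end{proof}

\begin{remark}
Weyl differencing uses (R3) with $m=1$ and $s_1=2$. The case $m=s_1=s_2=2$ is the reflection step behind the Gowers--Cauchy--Schwarz inequality and the inequalities of Conlon and Lee \cite{CL}. Manners \cite{M} showed that long chains of Cauchy--Schwarz steps can prove far more than one might expect.

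The rules allow more than such chains. They refer to the form $P$ and not to a presentation $\sum c_iL_i^d$. So all linear identities between $d$-th powers may be used at any moment, both to cancel terms and to separate variables. Arguments may also branch, merge, or return to a pattern which has already appeared.
\end{remark}

A differencing argument ends when it reaches patterns which have small degree in some of their variables.

\begin{definition}\label{end}
Let $P$ be a pattern on $U$ and let $D\subset U$ be a subspace.
\begin{enumerate}
\item $P$ has \emph{degree $\leq e$ along $D$} if $\partial_{v_1}\cdots\partial_{v_{e+1}}P=0$ for all $v_i\in D$.
\item $\rho(P,D)$ is the minimum of $\rho(Q)$ over the patterns $Q$ on $U$ such that $\partial_vQ=\partial_vP$ for all $v\in D$.
\item $\bZ_F(P,D)$ is the subvariety of the affine space $U\otimes V$ defined by the equations $\partial_yF_P=0$, $y\in D\otimes V$.
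\end{enumerate}
\end{definition}

If $P$ has degree $\leq1$ along $D$, then summation over $D\otimes V$ gives
\begin{equation}\label{linear}
|\mE_x\psi(F_P(x))|\leq\frac{|\bZ_F(P,D)(\mF_q)|}{|U\otimes V|}.
\end{equation}
The right hand side is at most a constant independent of $q$ times $q^{-\codim\bZ_F(P,D)}$. Weyl's argument reaches the pattern $P=\Delta_{h_1}\cdots\Delta_{h_{d-1}}t^d$, with $D$ the $t$-axis, and shows that $a(t^d)\geq2^{1-d}a(P)$. When $F$ is nonsingular the corresponding variety has codimension $n$, so the saving in the exponent is $2^{1-d}n$. Over large finite fields the truth is very different.

\begin{theorem}[Deligne \cite{D}]\label{Deligne}
If $F$ is nonsingular, then $a_F(t^d)\geq\big(\frac12-\log_q(d-1)\big)n$.
\end{theorem}

Hase-Liu \cite{H} used cohomological estimates of this kind to prove Birch's theorem over $\mF_q(t)$, for large $q$, with quadratically many variables. For correlation bounds over small fields, the exponential loss was recently removed in \cite{C} by a different algebraic method. No analogue of either method is known over $\mQ$, where the refinements \cite{BP,DW} of Birch's theorem still rely on repeated differencing. Since the Cauchy--Schwarz inequality is available in every setting, the following question is natural.

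\begin{question}\label{Q}
Do the rules (R1)--(R3) and the bound \eqref{linear} give a saving $n/d^{O(1)}$, or at least $n/c^d$ with $c<2$? Does it help to assume square root cancellation for polynomials of lower degree, say of degree at most $d/2$?
\end{question}

Our main result answers both questions in the negative. By Theorem \ref{Deligne}, no nonsingular form over a large field can exhibit the obstruction. We construct instead a function which obeys the same rules as the analytic rank.

\begin{theorem}\label{main}
Let $e\geq1$ and $d\geq e+4$. Call a formal rank $a$ \emph{$e$-optimal} if $a(P)\geq\frac12\rho(P,D)$ whenever $P$ has degree $\leq e$ along $D$.
\begin{enumerate}
\item There exists an $e$-optimal formal rank $a$, with finite values, such that
\[
a(t^d)\leq\frac{d-e}{2^{d-e}}.
\]
\item Every $e$-optimal formal rank satisfies $a(t^d)\geq\dfrac{d-e+1}{2^{d-e+1}}$.
\end{enumerate}
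\end{theorem}

Here $n\cdot a$ plays the role of $a_F$. The condition of $e$-optimality is generous. It credits each sum of degree $\leq e$ with square root cancellation in all the variables on which it depends, including those which appear only in its coefficients. Even so, lowering the degree from $d$ to $e$ costs a factor of order $2^{d-e}/(d-e)$. For $e=1$ we obtain the following.

\begin{corollary}\label{cor}
Let $d\geq5$, let $P_i$ be patterns of degree $\leq1$ along subspaces $D_i$, and let $\theta_i>0$, $1\leq i\leq N$. Assume that the inequality $a(t^d)\geq\sum_i\theta_ia(P_i)$ is a consequence of \textup{(R1)--(R3)}, in the sense that it holds for all formal ranks with finite values. Then for every form $F$ in $n$ variables
\[
\sum_i\theta_i\codim\bZ_F(P_i,D_i)\leq(d-1)\,2^{1-d}\,n.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}
\item It would not be enough to show that about $d$ applications of the Cauchy--Schwarz inequality are necessary. An application doubles the exponent, but it can also nearly double the number of variables. A long argument could therefore end with a tiny weight $\theta$ and a variety of enormous codimension. The corollary bounds their product.
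\item Our results are negative. We do not improve any estimate for exponential sums, and Birch's theorem with polynomially many variables remains open over $\mQ$. Only the rules above are covered. Mean value estimates over families of patterns, differencing adapted to the arithmetic of a modulus, and conditioning on non-linear functions lie outside the theorem.
\end{enumerate}
\end{remark}

The proof rests on an extremal property of the cubes which define the Gowers norms.

\begin{definition}\label{split}
A finite family $(L_\omega)_{\omega\in\Omega}$ of non-zero linear forms is \emph{split} if $|\Omega|\leq1$, or if it can be partitioned into two non-empty split families so that no member of either lies in the span of the other.
\end{definition}

The configurations obtained from a single form by repeated use of the Cauchy--Schwarz inequality are split, see Claim \ref{closure}.

\begin{theorem}\label{cube}
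Let $2\leq j\leq d$ and let $(L_\omega)_{\omega\in\Omega}$ be a split family. If $\sum_{\omega}b_\omega L_\omega^j=0$ with all $b_\omega\neq0$, then
\[
\dim\Span(L_\omega\mid\omega\in\Omega)\leq\frac{j+2}{2^{j+1}}\,|\Omega|.
\]
\end{theorem}

Equality holds for the cube $L_\omega=t+\omega\cdot h$, $\omega\in\{0,1\}^{j+1}$. Some hypothesis on the family is needed, since $j+2$ points on a line satisfy such a relation and span a space of dimension $2$.

\section{Proof of Theorem \ref{cube}}

We use the following result on set systems.

\begin{theorem}[Brace and Daykin \cite{BD}]\label{BD}
Let $M>j\geq2$, and let $\mcF$ be a family of subsets of $[M]=\{1,\dots,M\}$ whose union is $[M]$. If no $j$ members of $\mcF$ have union $[M]$, then $|\mcF|\leq(j+2)2^{M-j-1}$.
\end{theorem}

\begin{definition}
For $\omega\in\{0,1\}^M$ and $l\in[M]$, let $B_l(\omega)$ be the set of words whose first disagreement with $\omega$ is in position $l$. For a space $C$ of $\fK$-valued functions on $\{0,1\}^M$, let $\mcF_\omega(C)$ be the family of sets $S\subset[M]$ for which some $c\in C$ satisfies
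\[
c(\omega)\neq0\qquad\text{and}\qquad c_{|B_l(\omega)}\equiv0\ \text{ for all }l\in S.
\]
\end{definition}

The next lemma distributes the dimension of $C$ among its coordinates. It is a linear relative of the counting of shattered sets, see \cite{ARS}.

\begin{lemma}\label{count}
$\sum_{\omega\in\{0,1\}^M}|\mcF_\omega(C)|=2^M\dim C$.
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being clear. For $b\in\{0,1\}$ let $H_b$ be the set of words beginning with $b$, which we identify with $\{0,1\}^{M-1}$. Let $C_b$ be the space of restrictions to $H_b$ of the elements of $C$. Let $C'_b$ be the space of restrictions to $H_b$ of those elements which vanish on $H_{1-b}$. Then $\dim C'_b+\dim C_{1-b}=\dim C$.

Let $\omega=(b,\omega')$. Since $B_1(\omega)=H_{1-b}$, the members of $\mcF_\omega(C)$ which contain $1$ correspond to the members of $\mcF_{\omega'}(C'_b)$. The remaining ones correspond to the members of $\mcF_{\omega'}(C_b)$. By induction the sum equals
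\[
2^{M-1}\sum_{b}(\dim C_b+\dim C'_b)=2^M\dim C.\qedhere
\]
\end{proof}

We can now prove Theorem \ref{cube}. Record the successive partitions in Definition \ref{split} by binary words, and pad these words with zeros to a common length $M$. This identifies $\Omega$ with a subset of $\{0,1\}^M$ in such a way that
\begin{equation}\label{tree}
L_\omega\notin\Span\big(L_\eta\mid\eta\in\Omega\cap B_l(\omega)\big)\qquad\text{for all }\omega\in\Omega,\ l\in[M].
\end{equation}
At a padded position the span is zero, and \eqref{tree} says only that $L_\omega\neq0$.

Let $U$ be the space on which the forms are defined. For $u\in U$ put $c_u(\omega)=L_\omega(u)$ if $\omega\in\Omega$, and $c_u(\omega)=0$ otherwise. The space $C=\{c_u\mid u\in U\}$ has the same dimension as the span of the $L_\omega$. Clearly $\mcF_\omega(C)$ is empty for $\omega\notin\Omega$.

Fix $\omega\in\Omega$. The family $\mcF_\omega(C)$ contains the empty set, and by \eqref{tree} it contains all singletons. Assume that $S_1,\dots,S_j\in\mcF_\omega(C)$, not necessarily distinct, cover $[M]$. Let $c_{u_1},\dots,c_{u_j}$ be the corresponding functions. Every word other than $\omega$ lies in some $B_l(\omega)$, so the product $\prod_ic_{u_i}$ is non-zero at $\omega$ and vanishes elsewhere. Applying $\partial_{u_1}\cdots\partial_{u_j}$ to the relation $\sum b_\eta L_\eta^j=0$ we obtain
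\[
j!\,b_\omega\prod_iL_\omega(u_i)=0,
\]
which is impossible.

So no $j$ members of $\mcF_\omega(C)$ cover $[M]$, and in particular $M>j$. Theorem \ref{BD} gives $|\mcF_\omega(C)|\leq(j+2)2^{M-j-1}$. Summing over $\omega\in\Omega$ and using Lemma \ref{count} we obtain Theorem \ref{cube}. \qed

\section{The effect of a H\"older step}

\subsection{Split families}

\begin{claim}\label{closure}
\begin{enumerate}
\item A subfamily of a split family is split. A family is split if and only if its pullback under a linear surjection is split.
\item The union of split families on $U_1$ and on $U_2$ is a split family on $U_1\oplus U_2$.
\item Let $(L_\omega)_{\omega\in\Omega}$ be a split family on $U$, no member of which vanishes identically on $E$. Then the forms $L_\omega(u_b)$, $\omega\in\Omega$, $1\leq b\leq s$, make up a split family on $U^{[E,s]}$.
\end{enumerate}
\end{claim}

\begin{proof}
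Part (1) follows by induction on $|\Omega|$, and (2) is immediate. In (3), the forms with a fixed index $b$ make up a split family by (1). Given $\omega$ and $b$, choose $v\in E$ with $L_\omega(v)\neq0$, and consider the vector of $U^{[E,s]}$ with entry $v$ in position $b$ and zeros elsewhere. The form $L_\omega(u_b)$ does not vanish on this vector, while all forms with an index $b'\neq b$ do. So $L_\omega(u_b)$ is not in their span, and we can split off the $s$ subfamilies one at a time.
\end{proof}

\subsection{Essential variables}

\begin{proposition}\label{rho}
The function $\rho$ is a formal rank. Moreover $\rho(Q+Q')\leq\rho(Q)+\rho(Q')$ for patterns $Q,Q'$ on the same space.
\end{proposition}

\begin{proof}
Only (R3) needs an argument. Let $E_1,\dots,E_m\subset U$ be pairwise $Q$-orthogonal. After passing to the quotient by $\Ker(Q)$ we may assume that $\rho(Q)=\dim U$. Put
\[
E_i^\perp=\{w\in U\mid\partial_w\partial_vQ=0\text{ for all }v\in E_i\},\qquad N_i=E_i\cap E_i^\perp,
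\]
and let $S=\sum E_i$, $N=\sum N_i$. Since $E_l\subset E_i^\perp$ for $l\neq i$, we have
\[
S\subset E_i+E_i^\perp\qquad\text{and}\qquad N\subset E_i^\perp .
\]
If $v_l\in E_l$ and $\sum_lv_l\in N$, then $v_i\in E_i^\perp$, so $v_i\in N_i$ for every $i$. Therefore $S/N\cong\bigoplus_iE_i/N_i$.

Fix $i$ and write $s=s_i$, $Q_i=Q^{[E_i,s]}$. For $w\in E_i^\perp$ the polynomial $\partial_wQ$ is invariant under translation by $E_i$. So if $(w_1,\dots,w_s)\in U^{[E_i,s]}$ has all its entries in $E_i^\perp$, the derivative of $Q_i$ in this direction is
\[
\sum_b(-1)^b(\partial_{w_b}Q)(u_b)=(\partial_wQ)(u_1),\qquad\text{where } w=\sum_b(-1)^bw_b .
\]
Such tuples form a space of dimension $\dim E_i^\perp+(s-1)\dim N_i$. As $s$ is even, the vector $w$ lies in $N_i$. The tuples with $w=0$ lie in $\Ker(Q_i)$, whence
\[
\dim\Ker(Q_i)\geq\dim E_i^\perp+(s-2)\dim N_i .
\]
The space $U^{[E_i,s]}$ has dimension $\dim U+(s-1)\dim E_i$. It follows that
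\begin{align*}
\rho(Q_i)&\leq s\dim(E_i/N_i)+\dim U-\dim(E_i+E_i^\perp)+\dim N_i\\
&\leq s\dim(E_i/N_i)+\dim U-\dim(S/N).
\end{align*}
Divide by $s_i$ and sum over $i$. Since $\sum1/s_i\leq1$, the total is at most
\[
\dim(S/N)+\big(\dim U-\dim(S/N)\big)=\rho(Q).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}(1)}

In this section we put
\[
j=d-e-2\geq2,\qquad\epsilon=\frac{j+2}{2^{j+1}}=\frac{d-e}{2^{d-e-1}}.
\]

\begin{definition}
A \emph{presentation} of a pattern $P$ is an expression
\[
P=\sum_{\omega\in\Omega}c_\omega L_\omega^d+Q,
\]
where $(L_\omega)_{\omega\in\Omega}$ is a split family, possibly empty, $c_\omega\in\fK^\star$, and $Q$ is a pattern. Its \emph{cost} is $\epsilon|\Omega|+\rho(Q)$. We denote by $\Phi(P)$ the least cost of a presentation of $P$. A presentation is \emph{minimal} if it has cost $\Phi(P)$ and, subject to this, $|\Omega|$ is as small as possible.
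\end{definition}

Costs are non-negative integer multiples of $2^{-j-1}$, so minimal presentations exist. We will show that $a=\Phi/2$ has the required properties. The main point is that the terms of a minimal presentation cannot cancel each other in derivatives of low order.

\begin{proposition}\label{rigid}
Let $P=\sum c_\omega L_\omega^d+Q$ be a minimal presentation. Let $1\leq r\leq e+1$ and assume that $\partial_{v_1}\cdots\partial_{v_r}P=0$. Then
\begin{enumerate}
\item $L_\omega(v_1)\cdots L_\omega(v_r)=0$ for every $\omega\in\Omega$.
\item $\partial_{v_1}\cdots\partial_{v_r}Q=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the powers $L_\omega^j$ are linearly independent. Otherwise let $\Sigma\subset\Omega$ be the support of a non-trivial relation. The subfamily indexed by $\Sigma$ is split, so Theorem \ref{cube} gives
\[
\rho\Big(\sum_{\omega\in\Sigma}c_\omega L_\omega^d\Big)\leq\epsilon|\Sigma|.
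\]
Moving these terms into $Q$ makes $\Omega$ smaller without increasing the cost. This contradicts minimality.

Next, no $L_\omega$ vanishes identically on $\Ker(Q)$. Indeed, in that case $\rho(Q+c_\omega L_\omega^d)\leq\rho(Q)$, and moving this one term into $Q$ would lower the cost.

Fix $\omega$ and choose $u\in\Ker(Q)$ with $L_\omega(u)\neq0$. Homogeneous differential operators of order $j$ with constant coefficients are dual to forms of degree $j$. So there is such an operator $G$ with $G(L_\omega^j)=1$ and $G(L_\eta^j)=0$ for $\eta\neq\omega$. For any linear form $L$ we have $G(L^d)=\binom djG(L^j)L^{d-j}$. Since $\partial_uQ=0$, we obtain
\[
\partial_uGP=c_\omega\binom dj(d-j)\,L_\omega(u)\,L_\omega^{e+1}.
\]
The constant is non-zero by the assumption on the characteristic. Differential operators with constant coefficients commute, so $\partial_{v_1}\cdots\partial_{v_r}L_\omega^{e+1}=0$. As $r\leq e+1$, this proves (1).

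By (1) the operator $\partial_{v_1}\cdots\partial_{v_r}$ annihilates every $L_\omega^d$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We verify the required properties in turn.

\smallskip
\emph{Property} (R1). It is clear that $\Phi(-P)=\Phi(P)$. Pulling back a presentation gives $\Phi(P\circ\pi)\leq\Phi(P)$. Conversely, take a minimal presentation of $P\circ\pi$, and apply Proposition \ref{rigid} with $r=1$ to the vectors of $\Ker(\pi)$. We see that all the $L_\omega$ and $Q$ factor through $\pi$. This gives a presentation of $P$ of the same cost.

\smallskip
\emph{Property} (R2). By Claim \ref{closure}(2) we have $\Phi(P_1\oplus P_2)\leq\Phi(P_1)+\Phi(P_2)$. Conversely, take a minimal presentation of $P=P_1\oplus P_2$. The spaces $U_1$ and $U_2$ are $P$-orthogonal. By Proposition \ref{rigid} with $r=2$, each $L_\omega$ vanishes on one of them, and $Q=Q_1\oplus Q_2$. Restricting to $U_1$ and to $U_2$ we obtain presentations of $P_1$ and $P_2$ whose costs add up to $\Phi(P)$.

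\smallskip
\emph{Property} (R3). Take a minimal presentation of $P$, and let $\Omega_i$ be the set of $\omega$ such that $L_\omega$ does not vanish identically on $E_i$. By Proposition \ref{rigid} with $r=2$, the sets $\Omega_i$ are pairwise disjoint and the spaces $E_i$ are pairwise $Q$-orthogonal. For $\omega\notin\Omega_i$ the forms $L_\omega(u_b)$, $1\leq b\leq s_i$, coincide on $U^{[E_i,s_i]}$, so their contributions cancel. Hence
\[
P^{[E_i,s_i]}=\sum_{\omega\in\Omega_i}\sum_{b=1}^{s_i}(-1)^bc_\omega L_\omega(u_b)^d+Q^{[E_i,s_i]}.
\]
This is a presentation by Claim \ref{closure}. Using Proposition \ref{rho} we get
\[
\sum_i\frac{\Phi(P^{[E_i,s_i]})}{s_i}\leq\epsilon\sum_i|\Omega_i|+\sum_i\frac{\rho(Q^{[E_i,s_i]})}{s_i}\leq\epsilon|\Omega|+\rho(Q)=\Phi(P).
\]

\smallskip
\emph{Optimality.} Assume that $P$ has degree $\leq e$ along $D$, and take a minimal presentation. Apply Proposition \ref{rigid} with $r=e+1$ and $v_1=\dots=v_r\in D$. It shows that every $L_\omega$ vanishes on $D$. So $\partial_vQ=\partial_vP$ for $v\in D$, and
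\[
\Phi(P)\geq\rho(Q)\geq\rho(P,D).
\]

\smallskip
Thus $a=\Phi/2$ is an $e$-optimal formal rank with finite values. The pattern $t^d$ has a presentation with $|\Omega|=1$ and $Q=0$. Therefore $a(t^d)\leq\epsilon/2=(d-e)/2^{d-e}$.
\end{proof}

\section{Proofs of Theorem \ref{main}(2) and Corollary \ref{cor}}

\subsection{Weyl differencing}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Consider the patterns $W_m=\Delta_{h_1}\cdots\Delta_{h_m}t^d$ in the variables $t,h_1,\dots,h_m$, where $\Delta_hg(t)=g(t+h)-g(t)$. Let $D$ be the $t$-axis. The pattern $W_m^{[D,2]}$ is isomorphic to $W_{m+1}$, so (R1) and (R3) give $a(t^d)\geq2^{-m}a(W_m)$.

Take $m=d-e$. Then $\partial_t^eW_m=d!\,h_1\cdots h_m$, so $W_m$ has degree $\leq e$ along $D$. If $\partial_tQ=\partial_tW_m$, then
\[
\Ker(Q)\subset\Ker(\partial_t^eQ)=D.
\]
Since $\partial_tQ\neq0$, it follows that $\Ker(Q)=0$. Hence $\rho(W_m,D)=m+1$, and $a(t^d)\geq(m+1)/2^{m+1}$.
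\end{proof}

\subsection{A lemma on the codimension}

\begin{lemma}\label{codim}
If $P$ has degree $\leq1$ along $D$, then $\codim\bZ_F(P,D)\leq\frac n2\rho(P,D)$ for every form $F$ in $n$ variables.
\end{lemma}

\begin{proof}
Choose $Q$ as in Definition \ref{end}(2) with $\rho(Q)=\rho(P,D)$. Then $\bZ_F(P,D)=\bZ_F(Q,D)$, and $Q$ has degree $\leq1$ along $D$. Passing to the quotient by $\Ker(Q)$ does not change the codimension, so we may assume that $\dim U=\rho(Q)$. Let $\delta=\dim D$.

The variety $\bZ_F(Q,D)$ contains $0$ and is defined by $n\delta$ equations, so its codimension is at most $n\delta$. These equations are invariant under translation by $D\otimes V$. So the variety contains $D\otimes V$, and its codimension is also at most $n(\rho(Q)-\delta)$. The lemma follows by averaging the two bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $a$ be the formal rank given by Theorem \ref{main}(1) with $e=1$. By Lemma \ref{codim} and the hypothesis,
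\[
\sum_i\theta_i\codim\bZ_F(P_i,D_i)\leq n\sum_i\theta_ia(P_i)\leq n\,a(t^d)\leq(d-1)\,2^{1-d}\,n.\qedhere
\]
\end{proof}

\end{document}
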